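\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE Gerbes on the quantum spectrum and periodic symplectomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Pan, Ruan and Yin \cite{PRY} showed that a flat gerbe twists the quantum cohomology of an orbifold. The basic example is a global quotient $[X/G]$ with a discrete torsion $\alpha\in H^2(G,S^1)$. Even here the resulting ring is hard to compute. Its structure constants count equivariant maps to $X$ from branched $G$-covers of the sphere, and these covers can have large genus. In this article we determine the ring for every finite group and every discrete torsion, under the assumption that the quantum cohomology of $X$ is semisimple. We then use the answer to restrict the finite group actions that such a manifold can carry.

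The spectrum of a semisimple quantum cohomology ring is a finite $G$-set $S$. We show that the orbifold $[S/G]$ carries a canonical flat gerbe $\sigma$, and that the quantum cohomology of $[X/G]$ twisted by $\alpha$ is the cohomology of $[S/G]$ twisted by $\sigma\alpha$ (Theorem \ref{T:ring}). In particular it is semisimple, and the converse also holds. The gerbe $\sigma$ can be nontrivial. Thus discrete torsion is needed even to describe the untwisted theory.

The consequences for group actions are best compared with Smith theory. A diffeomorphism of $\C\P^n$ of prime power order $p^k$ fixes a disjoint union of mod $p$ cohomology projective spaces \cite[Chapter VII]{Br}. For other orders Smith theory breaks down \cite{O}. For instance, there is a diffeomorphism of order $15$ of a complex projective space whose fixed set has positive first Betti number (Example \ref{E:smooth}). We prove that this does not happen for symplectic actions.

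Let $g$ be a symplectomorphism of any finite order of a closed manifold whose quantum cohomology is semisimple at a $g$-invariant parameter. Then its fixed set has no odd rational cohomology (Theorem \ref{T:sector}). Moreover, its normal weights, counted with the Euler characteristics of the fixed components, are symmetric under complex conjugation (Theorem \ref{T:balance}). This applies to all periodic symplectomorphisms of Grassmannians and quadrics. It also applies to the homologically trivial ones of toric manifolds and full flag manifolds. We do not assume that $g$ is Hamiltonian.

For $\C\P^n$ we obtain more. The fixed set of a periodic symplectomorphism has the rational cohomology ring and the degree shifting numbers of the fixed set of a linear map. The normal representations agree with the linear ones up to self-conjugate representations. They agree exactly when no three distinct eigenvalues of the linear map form a geometric progression (Theorem \ref{T:linear}). For non-commuting elements, we prove that Scott's inequality for matrix groups \cite{Sc} holds for finite groups of symplectomorphisms (Theorem \ref{T:scott}).

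The case where $X$ is a point and $\alpha$ is trivial is due to Jarvis--Kimura \cite{JK}. Semisimplicity for orbifold lines and for blow-ups of orbifolds at smooth points is studied in \cite{Ke}, \cite{GS}. The algebra behind section 3 is not new. Turaev \cite{Tu} and Moore--Segal \cite{MS} classified semisimple $G$-equivariant topological field theories by finite $G$-sets with a gerbe, and Theorem \ref{T:ring} is their classification carried over to quantum cohomology. We allow odd classes and replace their genus one axiom by the Lefschetz formula, so that only genus zero invariants are used. Lemma \ref{L:mu} is known in the theory of Frobenius manifolds \cite{CDG}. The use of the hyperplane class in section 5 follows an idea of Ginzburg--Gürel \cite{GG} for Hamiltonian pseudo-rotations. Hamiltonian diffeomorphisms of finite order were studied by Floer theory in \cite{AS}, and much more is known in dimension four \cite{CLW}. As far as we know, the results on fixed sets stated above are new in higher dimensions.

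The semisimplicity assumption is restrictive, and it excludes Calabi--Yau manifolds. We do not answer the two questions left open in \cite{PRY}, on non-flat gerbes and on general groupoids. We also do not prove that a finite symplectic action on $\C\P^n$ is conjugate to a linear one.

Section 2 recalls the facts we need from orbifold Gromov--Witten theory. In section 3 we construct the gerbe and compute the twisted ring. In section 4 we study the normal weights. The last section treats projective space.

\section{A review of the quantum cohomology of global quotients}

Throughout, $(X,\omega)$ is a closed connected symplectic manifold of real dimension $2n$, and $G$ is a finite group acting by symplectomorphisms. The action need not be effective. We fix an invariant compatible almost complex structure. All other dimensions and degrees are complex. Our coefficient field is the Novikov field
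$$\Lambda=\Big\{\sum_i c_iT^{d_i}\ ;\ c_i\in\C,\ d_i\in\R,\ d_i\to\infty\Big\},$$
which is algebraically closed. Let $\Lambda_+$ be the set of series in which all $d_i>0$. A stable map of area $d$ is weighted by $T^d$.

\subsection{Chen--Ruan theory}

Suppose that $g$ acts on a complex vector space $W$ with eigenvalues $e^{2\pi i r_j}$, $0\leq r_j<1$. Put $\iota(g,W)=\sum_j r_j$, and extend this additively to virtual representations. If $F$ is a connected subset of $X^g$, its {\em degree shifting number} is $\iota(g,F)=\iota(g,T_xX)$ for $x\in F$. Let
$$\cH_g=H^*(X^g,\Lambda),\qquad \cH=\bigoplus_{g\in G}\cH_g .$$
A class $a\in H^k(F)$ on a component $F$ of $X^g$ has degree $\deg a=k/2+\iota(g,F)$ and parity $|a|=k \bmod 2$. Integration over $X^g$ pairs $\cH_g$ perfectly with $\cH_{g^{-1}}$. The grading operator
$$\mu(a)=(\deg a-n/2)\,a$$
is skew-adjoint for this pairing.

The invariant part $\cH^G$ is the Chen--Ruan cohomology of $[X/G]$. The genus zero orbifold Gromov--Witten invariants make it a formal Frobenius manifold with an Euler field. This is due to Chen--Ruan \cite{CR}. See \cite{AGV} for projective $X$, and \cite{MSS} for a construction of the product for symplectic global quotients by global Kuranishi charts. Explicitly, there is a family of associative supercommutative products $*_t$, compatible with the pairing, depending on an even class $t=\sum t_a a$. Put
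$$E(t)=c_1(X)+\sum(1-\deg a)\,t_a a,\qquad U=E(t)*_t .$$
The dimension and divisor axioms give, for every constant even vector $a$,
\begin{equation}\label{E:flat}
\partial_aU=(a*_t)+[a*_t,\mu].
\end{equation}

From now on we fix a base point
$$\tau\in H^{even}(X,\Lambda_+)^G .$$
We write $QH_\tau(X)$ and $QH_\tau([X/G])$ for the quantum cohomology rings at $\tau$. The value $\tau=0$ gives the small quantum rings.

\subsection{The product before taking invariants}

The product at $\tau$ comes from a noncommutative product on $\cH$. This was found by Fantechi--Göttsche \cite{FG} for constant maps. In general it is given by the $G$-stable maps of \cite{JKK}, as in \cite[section 6.2]{PRY}. We recall how it is obtained from the orbifold virtual cycles.

Suppose that $g_1\cdots g_k=1$. Put $k$ points in order on the real line of $\C\P^1$. Take the $G$-cover which is trivialized over the upper half plane and has monodromy $g_i$ at the $i$-th point. It defines a point of the moduli space of orbifold stable maps to $BG$. The moduli space of maps to $[X/G]$, with additional untwisted points carrying $\tau$, projects to this space. The fiber over our point inherits a virtual cycle, and the trivialization lifts its $i$-th evaluation map to $X^{g_i}$. The case $k=3$ defines the product. Sliding four points along the real line and using the splitting property of the virtual cycles gives associativity. A half twist of two of the points gives a twisted commutativity.

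We use the following standard properties of this product.

\begin{description}
\item[(1)] $\cH$ is an associative $\Z/2$-graded algebra with unit, and $\cH_g*\cH_h\subset\cH_{gh}$. The subalgebra $\cH_1$ is $QH_\tau(X)$.
\item[(2)] The natural action of $G$ on $\cH$ is by algebra automorphisms. An element $g$ acts trivially on $\cH_g$.
\item[(3)] For $a\in\cH_g$, we have $a*b=(-1)^{|a||b|}\,g(b)*a$.
\item[(4)] For $a\in\cH_g$ and $b\in\cH_{g^{-1}}$, we have $\int_Xa*b=\int_{X^g}a\cup b$.
\item[(5)] The algebra $\cH^G$, with the trace $\frac1{|G|}\int_X$, is $QH_\tau([X/G])$, up to a rescaling of the sectors which depends on conventions.
\item[(6)] Let $\tau=0$, and let $a,b$ be homogeneous complex classes on components $F_1,F_2$ of fixed sets. Maps of class $A$ contribute to $a*b$ in degree $\deg a+\deg b-c_1(A)$, and their area is nonnegative. The term of area zero is obtained by restricting $a$ and $b$ to $F_1\cap F_2$, multiplying by an Euler class, and pushing forward. For $a\in\cH_1$, this term is the cup product.
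\end{description}

\subsection{Discrete torsion}

Let $\alpha$ be a normalized $2$-cocycle on $G$. The twisted group algebra $\Lambda^\alpha[G]$ has a basis $v_g$ with $v_gv_h=\alpha(g,h)v_{gh}$. Put
$$\cH^\alpha=\bigoplus_g\cH_g\otimes v_g,\qquad h(a\otimes v_g)=h(a)\otimes v_hv_gv_h^{-1}.$$
The quantum cohomology of $[X/G]$ twisted by $\alpha$ is the algebra
$$QH_\tau([X/G],\alpha)=(\cH^\alpha)^G;$$
see \cite[section 6.2]{PRY} and \cite{Ka}.

\section{The gerbe on the quantum spectrum}

We call $QH_\tau(X)$ {\em semisimple} if it is a product of copies of $\Lambda$. In that case $X$ has no odd rational cohomology, since odd classes are nilpotent. Let $\{e_s\}_{s\in S}$ be the primitive idempotents. The group $G$ permutes them. We call the $G$-set $S$ the {\em quantum spectrum}, and we write $G_s$ for the stabilizer of $s$.

\begin{examp}
The small quantum cohomology of a projective space, a Grassmannian or a quadric is semisimple \cite{CMP}. For these we can take $\tau=0$ and any $G$.

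Suppose instead that the big quantum cohomology of $X$ is generically semisimple. Its discriminant is then a nonzero power series, so it is nonzero at some $\tau$ with coefficients in $\Lambda_+$. If $G$ acts trivially on $H^*(X,\Q)$, this $\tau$ is invariant. This covers toric manifolds, full flag manifolds, and blow-ups of these at points \cite{I}, \cite{Ko}, \cite{Ba}, \cite{U}.
\end{examp}

\subsection{The twisted sectors}

\begin{thm}\label{T:sector}
Suppose that $QH_\tau(X)$ is semisimple, and let $g\in G$. If $gs\neq s$, then $e_s\cH_g=0$. If $gs=s$, then $e_s\cH_g$ is spanned by one even element, which is invertible in $e_s\cH$. In particular,
$$H^{odd}(X^g,\Q)=0,\qquad \dim H^*(X^g,\Q)=|S^g|.$$
\end{thm}

\noindent{\bf Proof: } By (3), each $e_s$ is central in $\cH$. For $a\in\cH_g$, (3) also gives $a*e_s=e_{gs}*a$. Hence $e_s*a=e_s*e_{gs}*a$, which vanishes if $gs\neq s$.

Suppose that $a\in e_s\cH_g$ is nonzero and of pure parity. By (4) and Poincaré duality on $X^g$, there is $b\in e_s\cH_{g^{-1}}$ of the same parity with $a*b\neq0$. Since $e_s\cH_1=\Lambda e_s$, we can assume that $a*b=e_s$. By (2) and (3), $b*a=\pm e_s$. Thus $a$ is invertible in $e_s\cH$. If $a$ were odd, (2) and (3) would give $a*a=-a*a=0$, which is impossible. So $a$ is even. Any $a'\in e_s\cH_g$ satisfies
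$$a'=(a'*a^{-1})*a\in\Lambda a .$$

We have shown that $\cH_g$ is even, and that its dimension is the number of $s\in S^g$ with $e_s\cH_g\neq0$. As $\cH_g$ is even, this dimension equals $\chi(X^g)$. For a diffeomorphism of finite order, $\chi(X^g)$ is the Lefschetz number. Since $g$ permutes the basis $\{e_s\}$ of $H^*(X,\Lambda)$, the Lefschetz number is $|S^g|$. Therefore $e_s\cH_g\neq0$ for every $s\in S^g$. $\Box$

\vskip 0.1in

Choose a generator $u_{s,g}$ of $e_s\cH_g$ for each $g\in G_s$, with $u_{s,1}=e_s$. Then
$$u_{s,g}*u_{s,h}=\sigma_s(g,h)\,u_{s,gh},$$
where $\sigma_s$ is a $2$-cocycle on $G_s$ with values in $\Lambda^\times$. The quotient of $\Lambda^\times$ by the roots of unity is uniquely divisible. Hence $H^2(G_s,\Lambda^\times)=H^2(G_s,S^1)$, and we can rescale the generators so that the values of $\sigma_s$ are roots of unity. The class of $\sigma_s$ does not depend on the choices. By (2), these classes are compatible with conjugation in $G$.

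\begin{defn}
The gerbe of the action is the flat gerbe on $[S/G]$ with class
$$\sigma=([\sigma_s])\in\prod_{[s]\in S/G}H^2(G_s,S^1)=H^2_G(S,S^1).$$
\end{defn}

By (3), an element $h\in G_s$ acts on $e_s\cH$ as conjugation by $u_{s,h}$. The Lefschetz formula for $h$ acting on $X^g$ now gives

\begin{cor}\label{C:euler}
If $g$ and $h$ commute, then
$$\chi(X^g\cap X^h)=\sum_{s\in S^g\cap S^h}\frac{\sigma_s(h,g)}{\sigma_s(g,h)} .$$
\end{cor}

For example, the group $\Z_2\times\Z_2$ of rotations of $\C\P^1$ fixes both idempotents and has no fixed point. So its gerbe is nontrivial.

\subsection{The twisted ring}

\begin{thm}\label{T:ring}
Let $\alpha$ be any discrete torsion. Then $QH_\tau([X/G],\alpha)$ is semisimple if and only if $QH_\tau(X)$ is. In that case,
$$QH_\tau([X/G],\alpha)\cong\prod_{[s]\in S/G}Z\big(\Lambda^{\sigma_s\alpha}[G_s]\big),$$
where $Z$ denotes the center. The primitive idempotents correspond to the pairs $([s],\rho)$, where $\rho$ is an irreducible $\sigma_s\alpha$-projective representation of $G_s$. The trace of such an idempotent is
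$$\Big(\frac{\dim\rho}{|G_s|}\Big)^2\int_Xe_s .$$
\end{thm}

\noindent{\bf Proof: } Suppose that $QH_\tau(X)$ is semisimple. Then $\cH^\alpha=\prod_se_s\cH^\alpha$, and $G$ permutes the factors. Hence the invariant part is $\prod_{[s]}(e_s\cH^\alpha)^{G_s}$. By Theorem \ref{T:sector}, the elements $u_{s,g}\otimes v_g$ identify $e_s\cH^\alpha$ with $\Lambda^{\sigma_s\alpha}[G_s]$. An element $h\in G_s$ acts as conjugation by $u_{s,h}\otimes v_h$, so the invariants form the center. A twisted group algebra over $\Lambda$ is a product of matrix algebras. Its center is therefore a product of copies of $\Lambda$.

The central idempotent of $\rho$ has coefficient $(\dim\rho)^2/|G_s|$ at the identity. We sum over the $|G|/|G_s|$ points of the orbit and apply $\frac1{|G|}\int_X$. This gives the stated trace.

Conversely, suppose that $QH_\tau(X)$ is not semisimple. Then it has a local factor $B$ with nonzero maximal ideal $\mathfrak m$. The orthogonal complement of $\mathfrak m$ in $B$ is a line. It is spanned by a unique element $b$ with $\int_Xb=1$. By uniqueness, $b$ is fixed by the stabilizer of $B$. Since $\mathfrak m$ is an ideal, $b$ annihilates $\mathfrak m$, so $b$ is not a unit and is nilpotent. The sum of the orbit of $b$ is then a nonzero nilpotent element of $\cH_1^G\subset QH_\tau([X/G],\alpha)$. $\Box$

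\begin{rem}
The right hand side is the twisted orbifold cohomology of $([S/G],\sigma\alpha)$. By the Adem--Ruan decomposition \cite{AR}, the twisted K-groups of $([X/G],\alpha)$ and $([S/G],\sigma\alpha)$ therefore have the same ranks. Elagin \cite{El} showed that a $G$-invariant full exceptional collection decomposes the equivariant derived category into categories of projective representations. Theorem \ref{T:ring} is the statement which Dubrovin's conjecture leads one to expect on the quantum side.
\end{rem}

Teleman \cite{Te} proved that a homogeneous cohomological field theory with flat unit is determined, near a semisimple point, by its Frobenius algebra and the operators $U,\mu$ at that point. We can apply this to the twisted invariants of \cite{PRY}.

\begin{cor}
Suppose that $X$ is projective, $G$ acts algebraically, and $QH_\tau(X)$ is semisimple. Choose generators $u_{s,g}$. For every $\alpha$, the twisted Gromov--Witten classes of $[X/G]$ at $\tau$, in all genera, are determined by the cocycles $\sigma_s$, the numbers $\int_Xe_s$, the eigenvalues of $U$ on the $e_s$, and the matrices of $\mu$ on the spaces $\cH_g$ in the bases $u_{s,g}$.
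\end{cor}

\noindent{\bf Proof: } By Theorem \ref{T:ring}, the Frobenius algebra at $\tau$ is semisimple and is determined by the first two items. Since $E(\tau)\in\cH_1$, the operator $U$ is scalar on each $e_s\cH$. The twisting does not change $\mu$. $\Box$

\section{The weights at the fixed points}

So far we have used only the product at $\tau$. In this section we deform it in the directions of the twisted sectors. We assume throughout that $QH_\tau(X)$ is semisimple.

\begin{lem}\label{L:mu}
Let $P$ be the projection of $QH_\tau([X/G])$ onto an eigenspace of $U$, along the other eigenspaces. Then $P\mu P=0$.
\end{lem}

\noindent{\bf Proof: } By Theorem \ref{T:ring}, the algebra is semisimple. Its primitive idempotents $\epsilon_i$ extend to the formal neighborhood of $\tau$. They are mutually orthogonal, and $U\epsilon_i=w_i\epsilon_i$ for some functions $w_i$. It suffices to show that $(\mu\epsilon_i,\epsilon_j)=0$ at $\tau$ whenever $w_i(\tau)=w_j(\tau)$.

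For $i=j$, this holds because $\mu$ is skew-adjoint. For $i\neq j$, differentiate $U\epsilon_i=w_i\epsilon_i$ in the direction $a=\epsilon_i(\tau)$ and pair with $\epsilon_j$. Since $U$ is self-adjoint, we obtain
$$((\partial_aU)\epsilon_i,\epsilon_j)+(w_j-w_i)(\partial_a\epsilon_i,\epsilon_j)=0 .$$
The second term vanishes at $\tau$. There we also have $a*\epsilon_i=\epsilon_i$ and $a*\epsilon_j=0$. By (\ref{E:flat}), the first term is $-(\mu\epsilon_i,\epsilon_j)$. $\Box$

\begin{prop}\label{P:trace}
If $g,h\in G$ commute, then
$$\sum_Y\chi(Y)\big(\iota(g,Y)-\iota(g^{-1},Y)\big)=0,$$
where $Y$ runs over the components of $X^g\cap X^h$.
\end{prop}

\noindent{\bf Proof: } Since $g$ acts trivially on $\cH_g$, this space is a sector of the orbifold $[X/\langle g\rangle]$. It is preserved by $\mu$ and by $U=E(\tau)*$. The action of $h$ on $\cH_g$ commutes with $U$, because $E(\tau)$ is invariant. Lemma \ref{L:mu}, applied to the group $\langle g\rangle$, gives
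$$\tr(h\mu\,|\,\cH_g)=\sum_P\tr(hP\mu P\,|\,\cH_g)=0 .$$

We compute this trace in a second way. Only the components $F$ of $X^g$ with $hF=F$ contribute. Let $f=\dim F$. Since $\iota(g,F)+\iota(g^{-1},F)=n-f$, the operator $\mu$ acts on $H^{2p}(F)$ by
$$\Big(p-\frac f2\Big)+\frac12\big(\iota(g,F)-\iota(g^{-1},F)\big).$$
The traces of $h$ on the groups $H^{2p}(F)$ are rational. By Poincaré duality, they are unchanged when $p$ is replaced by $f-p$. Hence the first summand contributes zero. The second summand is multiplied by the Lefschetz number of $h$ on $F$, which is $\chi(F^h)$. $\Box$

\vskip 0.1in

To pass from degree shifting numbers to representations, we use a classical consequence of Dirichlet's theorem that $L(1,\psi)\neq0$.

\begin{lem}\label{L:dirichlet}
Let $W$ be a virtual representation of a cyclic group $\langle g\rangle$ of order $m$. If $\iota(g^k,W)=\iota(g^{-k},W)$ for all $k$, then $W=\overline W$.
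\end{lem}

\noindent{\bf Proof: } Put $\varphi(j)=\operatorname{Im}\tr(g^j|W)$. This is an odd function on $\Z/m$, and we must show that it vanishes. For $0<r<1$, we have
$$r-\frac12=-\frac1\pi\sum_{j\geq1}\frac{\sin 2\pi jr}{j}.$$
So the hypothesis says that $\sum_{j\geq1}\varphi(jk)/j=0$ for all $k$.

Suppose that $\varphi\neq0$. Let $d$ be the largest value of $\gcd(j,m)$ among the $j$ with $\varphi(j)\neq0$. Then $j\mapsto\varphi(dj)$ is a nonzero odd function on $\Z/(m/d)$ which is supported on the units. Write it as $\sum_\psi c_\psi\psi$, a sum over the odd Dirichlet characters modulo $m/d$. Taking $k=dl$ with $l$ a unit modulo $m/d$, we obtain
$$\sum_\psi c_\psi\,\psi(l)\,L(1,\psi)=0 .$$
The characters are linearly independent and $L(1,\psi)\neq0$. Hence all $c_\psi$ vanish, which is a contradiction. $\Box$

\begin{thm}\label{T:balance}
Let $g\in G$. For each component $F$ of $X^g$, let $N_F$ be the representation of $\langle g\rangle$ on a fiber of the normal bundle. Then $\sum_F\chi(F)N_F$ is isomorphic to its complex conjugate.
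\end{thm}

\noindent{\bf Proof: } Apply Proposition \ref{P:trace} to the pairs $(g^k,g)$. It shows that this representation satisfies the hypothesis of Lemma \ref{L:dirichlet}. $\Box$

\section{Computation}

In this section $X=\C\P^n$, with a symplectic form which is deformation equivalent to the Fubini--Study form. We scale it so that $x=[\omega]$ generates $H^2(X,\Z)$, and we take $\tau=0$. Then
$$c_1(X)=(n+1)x,\qquad QH_0(X)=\Lambda[x]/(x^{n+1}-T).$$
This ring is semisimple, and $G$ fixes every idempotent.

Let $L$ be a line bundle with $c_1(L)=-x$, with a unitary connection whose curvature is proportional to $\omega$. Every symplectomorphism lifts to an automorphism of $L$ preserving the connection, uniquely up to $S^1$. An extension of a finite group by $S^1$ has a finite subgroup which maps onto that group. Hence, in the first two subsections, we may assume that $G$ acts on $L$.

If $F$ is a component of $X^g$, define $a_F\in\R/\Z$ by requiring that $g$ acts on $L|_F$ by $e^{2\pi ia_F}$. Let $y_1,y_2$ be homogeneous classes on components $F_1\subset X^{g_1}$ and $F_2\subset X^{g_2}$. Suppose that $y_1*y_2$ contains a nonzero term $T^dy$, with $y$ homogeneous on a component $F\subset X^{g_1g_2}$. Then
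\begin{equation}\label{E:select}
\begin{gathered}
d\geq0,\qquad \deg y_1+\deg y_2=\deg y+(n+1)d,\\
d\equiv a_F-a_{F_1}-a_{F_2}\pmod{\Z}.
\end{gathered}
\end{equation}
The first two statements are property (6). For the third, pull back $L$ by a stable map which contributes to the term. The result is an orbifold line bundle of degree $-d$, with weights $a_{F_1},a_{F_2},-a_F$ at the marked points. The degree of an orbifold line bundle is congruent modulo $\Z$ to the sum of these weights.

\subsection{Cyclic actions}

Let $F_1,\dots,F_r$ be the components of $X^g$. Put
$$m_j=\dim F_j+1,\qquad a_j=a_{F_j},\qquad \lambda_j=e^{2\pi ia_j}.$$
The {\em linear model} of $g$ is the diagonal matrix with the entry $\lambda_j$ repeated $m_j$ times. Let $N_j$ be the normal representation of $\langle g\rangle$ at $F_j$. Let $N_j^{lin}$ be the representation in which $g$ has the eigenvalues $\lambda_l/\lambda_j$ with multiplicities $m_l$, for $l\neq j$.

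\begin{thm}\label{T:linear}
For a symplectomorphism $g$ of $\C\P^n$ of any finite order, the following hold.
\begin{description}
\item[(i)] $H^*(F_j,\Q)=\Q[x]/(x^{m_j})$, the $\lambda_j$ are distinct, and $\sum_jm_j=n+1$.
\item[(ii)] $\iota(g^k,N_j)=\iota(g^k,N_j^{lin})$ for all $j,k$, and $N_j-N_j^{lin}$ is self-conjugate.
\item[(iii)] Fix $j$. If $\lambda_l\lambda_{l'}\neq\lambda_j^2$ for all $l\neq l'$, then $N_j\cong N_j^{lin}$.
\end{description}
\end{thm}

\noindent{\bf Proof: } (i) By Theorem \ref{T:sector}, $\cH_g$ has dimension $n+1$. For a homogeneous class $y$ on $F_j$, put
$$\delta(y)=\deg y+(n+1)a_j\in\R/(n+1)\Z .$$
This defines a grading of the $\Lambda$-vector space $\cH_g$. By (\ref{E:select}), the operator $x*$ raises $\delta$ by one. It is invertible, since its $(n+1)$-st power is $T$. Starting from one nonzero graded piece, we therefore obtain $n+1$ distinct nonzero pieces. These exhaust $\cH_g$, and each has dimension one.

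It follows that $H^*(X^g,\C)$ has a basis $y_i$, $i\in\Z/(n+1)$, in which each $y_i$ is homogeneous and lives on one component, and
\begin{equation}\label{E:cycle}
x*y_i=c_iT^{d_i}y_{i+1},\qquad c_i\in\C^\times,\quad d_i\geq0,\quad \sum_id_i=1 .
\end{equation}
Only one power of $T$ occurs in each product, since the exponent is determined by the degrees.

Cut the cycle $y_0,y_1,\dots$ into blocks at the places where $d_i>0$. Inside a block, (\ref{E:cycle}) is the cup product with $x$. So each block lives on one component. By (\ref{E:select}), the number $a_F$ advances by $d_i$ from one block to the next. The total advance is $1$. Hence different blocks have different values of $a_F$ in $\R/\Z$, and in particular they live on different components. Thus the cohomology of each component is spanned by a single block, which must be proportional to $1,x,\dots,x^{m_j-1}$. This proves (i).

(ii) Number the components in the order of their blocks. Choose representatives $a_1<\dots<a_r<a_1+1$. The exponent between the $j$-th block and the next is $a_{j+1}-a_j$. Comparing degrees in (\ref{E:cycle}), we obtain
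$$\iota(g,N_{j+1})=\iota(g,N_j)+m_j-(n+1)(a_{j+1}-a_j),\qquad 1\leq j<r .$$
The numbers $\iota(g,N_j^{lin})=\sum_lm_l\{a_l-a_j\}$ satisfy the same recursion, where $\{\ \}$ is the fractional part. Hence $c=\iota(g,N_j)-\iota(g,N^{lin}_j)$ is independent of $j$.

We have $\chi(F_j)=m_j$ and $\iota(g,N_j)+\iota(g^{-1},N_j)=n+1-m_j$. So Proposition \ref{P:trace} with $h=1$ gives
$$\sum_jm_j\,\iota(g,N_j)=\frac12\sum_jm_j(n+1-m_j)=\sum_{j<l}m_jm_l .$$
The last sum is also equal to $\sum_jm_j\,\iota(g,N_j^{lin})$, since $\{a_l-a_j\}+\{a_j-a_l\}=1$ for $l\neq j$. Therefore $c=0$.

Next, let $F'$ be a component of $X^{g^k}$, and let $\lambda'$ be the eigenvalue of $g^k$ on $L|_{F'}$. By (i) for $g^k$, it is the only component with this eigenvalue. Hence $g$ preserves $F'$, and the fixed set of $g$ in $F'$ is the union of the $F_l$ with $\lambda_l^k=\lambda'$. The cohomology of $F'$ is generated by $x$, so $g$ acts trivially on it. The Lefschetz formula gives
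$$\dim F'+1=\sum_{\lambda_l^k=\lambda'}m_l .$$
Thus the linear model of $g^k$ is the $k$-th power of the linear model of $g$. The preceding paragraphs, applied to $g^k$, now give $\iota(g^k,N_j)=\iota(g^k,N_j^{lin})$. Lemma \ref{L:dirichlet} shows that $N_j-N_j^{lin}$ is self-conjugate.

(iii) Let $\nu(z)$ and $\nu_0(z)$ be the multiplicities of the eigenvalue $z$ in $N_j$ and $N_j^{lin}$. By (ii),
$$\nu(z)-\nu(\bar z)=\nu_0(z)-\nu_0(\bar z).$$
For $z\neq\pm1$, the hypothesis says that one of $\nu_0(z),\nu_0(\bar z)$ is zero. Hence $\nu(z)\geq\nu_0(z)$. We have $\nu(1)=\nu_0(1)=0$, and the dimension formula above with $k=2$ gives $\nu(-1)=\nu_0(-1)$. Both representations have dimension $n+1-m_j$, so $\nu=\nu_0$. $\Box$

\begin{examp}\label{E:smooth}
Theorems \ref{T:sector} and \ref{T:linear} fail for smooth actions. By Oliver's theorem \cite{O}, a cyclic group whose order is not a prime power acts smoothly on some disc with a fixed set of any prescribed finite homotopy type of Euler characteristic $1$. Take $\Z_{15}$ and $S^1\vee S^2$. After multiplying by intervals, we can assume that the fixed set has even real dimension at least $4$.

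The double of the disc is a sphere whose fixed set has $b_1>0$. Since $15$ is odd, the tangent representation $W$ at a fixed point has an invariant complex structure. Form the equivariant connected sum of the sphere with $\P(W\oplus\C)$ at the point $[0:1]$. This is a smooth action of $\Z_{15}$ on a complex projective space whose fixed set has $b_1>0$.
\end{examp}

\subsection{Non-commuting elements}

Suppose that matrices $g_1,\dots,g_k$ generate a finite subgroup of $GL(V)$ with no nonzero fixed vector, and that $g_1\cdots g_k=1$. Scott's inequality \cite{Sc} says that $\sum_i\operatorname{codim}V^{g_i}\geq2\dim V$. We have not constructed a representation of $G$ which restricts to the linear models of its elements. Nevertheless, the models satisfy this inequality.

Let $m(g)$ be the multiplicity of the eigenvalue $1$ in the linear model of $g$. Thus $m(g)=\dim F+1$ if $g$ acts trivially on $L$ over a component $F$ of $X^g$, and $m(g)=0$ if there is no such component.

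\begin{thm}\label{T:scott}
Suppose that $g_1,\dots,g_k\in G$ satisfy $g_1\cdots g_k=1$, and that no nonzero vector of $L$ is fixed by all of them. Then
$$\sum_{i=1}^k\big(n+1-m(g_i)\big)\geq2(n+1).$$
\end{thm}

\noindent{\bf Proof: } For $g\in G$, take the representatives $a_j\in[0,1)$. Let $a(g)$ be the smallest of them, and put $A(g)=\sum_jm_ja_j$. Let $y_g\in\cH_g$ be the class $1$ on the component with $a_j=a(g)$. By Theorem \ref{T:linear},
$$\deg y_g=A(g)-(n+1)a(g).$$
By (\ref{E:cycle}), $y_g$ generates $\cH_g$ as a module over $\cH_1$. Theorem \ref{T:sector} then shows that $e_s*y_g\neq0$ for every $s$, and hence that $y_g$ is invertible in $\cH$.

The product $y_{g_1}*\cdots*y_{g_k}$ is therefore a nonzero element of $\cH_1$. Let $cT^dx^p$, $0\leq p\leq n$, be one of its nonzero terms. By repeated use of (\ref{E:select}), the number $D=d+\sum_ia(g_i)$ is a nonnegative integer, and
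$$\sum_iA(g_i)=p+(n+1)D .$$

Suppose that $D=0$. Then $d=0$ and all $a(g_i)=0$. By property (6), the term of area zero is supported on the int ersection of the $k$ components which carry the classes $y_{g_i}$. This intersection is therefore nonempty. All the $g_i$ act trivially on $L$ over it, contrary to the hypothesis.

Hence $\sum_iA(g_i)\geq n+1$. The same argument for $g_k^{-1},\dots,g_1^{-1}$ gives $\sum_iA(g_i^{-1})\geq n+1$. We add the two inequalities and use $A(g)+A(g^{-1})=n+1-m(g)$. $\Box$

\subsection{Discrete torsion}

Finally we compute the gerbe. Now $G$ is any finite group of symplectomorphisms of $\C\P^n$, and it need not act on $L$. Choose lifts $\tilde g$ to $L$ inside a finite group, with $\tilde1=1$. Define a discrete torsion $\beta$ by $\tilde g\tilde h=\beta(g,h)\,\widetilde{gh}$.

\begin{thm}
There is a class $\sigma_0\in H^2(G,S^1)$ with $\sigma_0^2=1$ such that, for every discrete torsion $\alpha$,
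$$QH_0([\C\P^n/G],\alpha)\cong\prod_{j=0}^nZ\big(\Lambda^{\sigma_0\beta^{-j}\alpha}[G]\big).$$
\end{thm}

\noindent{\bf Proof: } Let $\sigma_0$ be the class attached to the idempotent
$$e_0=\frac1{n+1}\sum_{p=0}^nT^{-p/(n+1)}x^p .$$
Gromov--Witten invariants of rational classes are rational. So complex conjugation of the coefficients is a ring automorphism of $\cH$. It fixes $e_0$, preserves each $\cH_g$, and inverts roots of unity. Hence $\sigma_0=\sigma_0^{-1}$ in $H^2(G,S^1)$.

Use the chosen lifts to define $a_F$. Define an additive bijection $\Phi$ of $\cH$ term by term, by
$$\Phi(T^dy)=e^{2\pi i(d-a_F)}\,T^dy,\qquad y\in H^*(F,\C).$$
It preserves each $\cH_g$ and is $\C$-linear. The congruence in (\ref{E:select}), applied to $\tilde g$, $\tilde h$ and $\tilde g\tilde h$, gives
$$\Phi(y_1*y_2)=\beta(g,h)\,\Phi(y_1)*\Phi(y_2),\qquad y_1\in\cH_g,\ y_2\in\cH_h .$$
On $\cH_1$, the map $\Phi$ is a ring automorphism which permutes the $n+1$ idempotents cyclically. Write $\Phi(e_s)=e_{s'}$. Then the elements $\Phi(u_{s,g})$ generate the spaces $e_{s'}\cH_g$, and their cocycle is $\beta^{-1}\sigma_s$. The components of the gerbe are therefore $\sigma_0\beta^{-j}$ for $0\leq j\leq n$. The result follows from Theorem \ref{T:ring}. $\Box$

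\end{document}
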